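# Heap Games, Sprague–Grundy Values and Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraenkel described the $P$-positions of a family of two-heap games with parameters $s,t$ by a numeration system, and asked about their Sprague–Grundy function. For $s\ge2$ and $t\le s+1$ we extend his result from the value $0$ to every value $g$. The positions of value $g$ are recognized by a finite automaton in the same numeration system, so for each fixed $g$ they can be identified and reached in polynomial time. For arbitrary $s,t$ the same holds for all $g<t$.

## 1. An Example

Two players alternately remove tokens from two heaps. A move takes any positive number from one heap, or else $k$ from one heap and $l$ from the other, where $0<k\le l\le 2k+1$. A player who cannot move loses.

A *follower* of a position $p$ is a position reachable from $p$ in one move. The *Sprague–Grundy value* $G(p)$ is the mex of the values of the followers of $p$, that is, the least nonnegative integer missing from them. We call $p$ a *$g$-position* if $G(p)=g$. The $0$-positions are the $P$-positions, and they suffice for playing the game alone. If a Nim heap of size $g$ is placed beside it, we need the $g$-positions.

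Table 1 lists the first $g$-positions $(A_n,B_n)$ with $A_n\le B_n$. Each is followed by its *offset* $B_n-2A_n-2n$.

**Table 1.** The first $g$-positions and their offsets.

| $n$ | $g=0$ | $g=1$ | $g=2$ | $g=3$ |
|---|---|---|---|---|
| 0 | (0,0); 0 | (0,1); 1 | (0,2); 2 | (0,3); 3 |
| 1 | (1,4); 0 | (2,7); 1 | (1,1); −3 | (1,2); −2 |
| 2 | (2,8); 0 | (3,11); 1 | (3,10); 0 | (4,13); 1 |
| 3 | (3,12); 0 | (4,15); 1 | (4,14); 0 | (5,17); 1 |
| 4 | (5,18); 0 | (5,19); 1 | (5,20); 2 | (6,21); 1 |
| 5 | (6,22); 0 | (6,23); 1 | (6,24); 2 | (7,25); 1 |
| 6 | (7,26); 0 | (8,29); 1 | (7,28); 2 | (8,30); 2 |
| 7 | (9,32); 0 | (9,33); 1 | (8,32); 2 | (9,34); 2 |
| 8 | (10,36); 0 | (10,37); 1 | (9,36); 2 | (10,38); 2 |
| 9 | (11,40); 0 | (12,43); 1 | (11,42); 2 | (11,43); 3 |

After the first few rows, the offset changes only when the expected position already has a smaller value. For $g=2$, say, we expect $(5,18)$ after $(4,14)$. But $(5,18)$ and $(5,19)$ have values $0$ and $1$, so the $2$-position is pushed up to $(5,20)$.

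This game is the case $s=t=2$ of a family introduced in [Fra98]. The main theorem there recognizes the $0$-positions from their digits in a special numeration system, and the last section asks about the other values. For Wythoff's game, $s=t=1$, a polynomial algorithm is known for $g=1$ [BlFr90], and for general $g$ under an unproved convergence conjecture [Niv09].

Our question is whether the $g$-positions can be recognized from their digits for every $g$. We prove that they can when $s\ge2$ and $t\le s+1$. The reason is that the pushes seen in Table 1 are never undone, and they eventually carry the $g$-positions clear of all smaller values.

In §2 we define the games, and in §3 we find some values in closed form. In §4 we show that the offsets become constant. The numeration system enters in §5, and the main result, Theorem 4, is proved in §6. Strategies are derived in §7. In §8 we discuss earlier work and the cases that remain open.

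## 2. The Games and their Layers

Fix positive integers $s,t$. A position is a pair $(x,y)$ of nonnegative integers. A move subtracts a pair $(k,l)$ in which either one entry is $0$ and the other is positive, or

$$k,l>0,\qquad l<sk+t,\qquad k<sl+t.$$

The *layer* $\mathcal P_g$ is the set of $g$-positions. Put $F_g=\bigcup_{h<g}\mathcal P_h$. By the definition of $G$,

$$p\in\mathcal P_g\iff p\notin F_g\ \text{ and no follower of $p$ is in }\mathcal P_g. \tag{1}$$

Given $F_g$, only one set satisfies (1), by induction on $x+y$.

We say that $(x,y)$ lies in *column* $x$ and has *height* $d(x,y)=y-sx$. Every move with $k>0$ satisfies $l<sk+t$. Hence

$$q\text{ is a follower of $p$ in an earlier column}\ \Longrightarrow\ d(p)<d(q)+t. \tag{2}$$

Fix $g$ and put $m=t+g$. Let $D(x)$ be the greatest height of a $g$-position in the columns $0,\dots,x$. Since $G(0,y)=y$, we have $D(0)=g$.

**Lemma 1.** *Each column $x$ contains exactly one $g$-position $(x,\pi(x))$. For $x\ge1$ we have $D(x)\le D(x-1)+m$. If $D(x)>D(x-1)+t$, then $(x,\,sx+D(x-1)+t)\in F_g$.*

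**Proof.** No value occurs twice in a column, so a column contains at most $g$ positions of $F_g$. For $x\ge1$, let $p$ be the lowest position of column $x$ that is outside $F_g$ and has height at least $D(x-1)+t$. Then $d(p)\le D(x-1)+m$. By (2), $p$ has no follower in $\mathcal P_g$ in an earlier column. So by (1), either $p$ or a position below it is a $g$-position. All the assertions follow. ∎

By symmetry, $\pi$ is an involution. Call column $x$, and its $g$-position, *upper* if $\pi(x)>x$ and *lower* if $\pi(x)<x$. Since $(k,k)$ is always a move, at most one column is neither. The lower columns are the numbers $\pi(v)$ with $v$ upper, so there are infinitely many of each kind.

Let $(A^g_n,B^g_n)$, $n\ge0$, be the $g$-positions with $x\le y$, listed from left to right. Then $A^g_n=\operatorname{mex}\{A^g_i,B^g_i:i<n\}$, so the difficulty lies in finding $B^g_n$.

## 3. Some Values in Closed Form

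The case $g=0$ of our first theorem is Theorem 1 of [Fra98], whose proof we adapt.

**Theorem 1.** *Let $0\le g<t$. Put $(a_0,b_0)=(0,g)$, and for $n\ge1$ put*

$$a_n=\operatorname{mex}\bigl(\{0,\dots,g\}\cup\{a_i,b_i:i<n\}\bigr),\qquad b_n=sa_n+tn+g.$$

*Then $\mathcal P_g$ consists of the positions with $x+y=g$ and the positions $(a_n,b_n)$, $(b_n,a_n)$ with $n\ge1$.*

**Proof.** Call this set $Q_g$. Both sequences increase, and the $a_n,b_n$ with $n\ge1$ partition the integers greater than $g$. So $Q_g$ has one point in each column. The sets $Q_0,\dots,Q_{t-1}$ are disjoint, because for $n\ge1$ we have $b_n>t$ and $d(a_n,b_n)\equiv g\pmod t$. By induction on $g$, it suffices to check (1) for $Q_g$.

I. *No move joins two points of $Q_g$.* There is none from a point with $x+y=g$, since this is the least sum in $Q_g$. For $n\ge1$, the height $tn+g$ of $(a_n,b_n)$ exceeds by at least $t$ that of every point of $Q_g$ in an earlier column. Now use (2) and symmetry.

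II. *Every position outside $Q_0\cup\dots\cup Q_g$ has a follower in $Q_g$.* Let $(x,y)$ be such a position, with $x\le y$. Then $x+y>g$. If the point of $Q_g$ in column $x$ lies below $(x,y)$, move to it. Otherwise $x=a_n$ and $y<b_n$ for some $n\ge1$.

Let $i\ge0$ be least with $d(x,y)<t(i+1)+g$, so that $i<n$. Put $k=x-a_i>0$ and $l=y-b_i$. Then $l-sk=d(x,y)-ti-g<t$. If $i\ge1$, minimality gives $l\ge sk\ge k$. If $i=0$, then $l=y-g>0$ and $k\le l+g<sl+t$. In both cases $(k,l)$ is a move. ∎

Always $G(x,y)\le x+y$, since every move decreases the sum. The next theorem, which is not needed later, shows that equality holds for a proportion at least $1-1/s$ of all positions, asymptotically.

**Theorem 2.** *Let $s\ge2$ and $(s,t)\ne(2,1)$. If $y<sx+t$ and $x<sy+t$, then $G(x,y)=x+y$.*

**Proof.** Let $C$ consist of these positions together with $(0,1)$ and $(1,0)$. Every nonzero element of $C$ is a move. The points of $C$ with sum $j$ are the $(a,j-a)$ with $\mu(j)\le a\le j-\mu(j)$, where $\mu(1)=0$ and otherwise

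$$\mu(j)=\max\{0,\lceil (j-t+1)/(s+1)\rceil\}.$$

Note that $\mu(j)\le j/2$ and $\mu(j)+\mu(j')\le\mu(j+j')+1$.

The claim holds on the axes. Let $(x,y)\in C$ with $1\le x\le y$, let $0\le j<x+y$, and put $j'=x+y-j$. By induction it suffices to find a follower with sum $j$ that is in $C$ or on an axis.

If $x>\mu(x+y)$, then $x,y\ge\mu(j)+\mu(j')$. So $(x,y)$ is the sum of two points of $C$ with sums $j$ and $j'$, as required.

Otherwise $(x-1,y+1)\notin C$, which gives $y-x\ge(s-1)(x-1)+t-2$. If $x\le t$, move to $(0,j)$ when $j\le y$, and to $(x,j-x)$ when $j>y$. If $x>t$, put $\xi=(x-t)/s$. Then $(0,j)$ is a follower for $j<y-\xi$, and $(x,j-x)$ is a follower in $C$ for $j>x+\xi$. These ranges cover every $j$, because $(s,t)\ne(2,1)$ gives $y-x\ge x-1>2\xi$. ∎

## 4. The Layers Settle Down

Call $(s,t,g)$ *admissible* if

$$s\ge2\ \text{ and }\ t\le s+1,\qquad\text{or}\qquad g<t.$$

Decreasing $g$ preserves admissibility. From now on, the $O(1)$ terms and the meaning of "large" may depend on $s,t,g$. Put

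$$r=s+t-1,\qquad \lambda=\frac{r+\sqrt{r^2+4s}}2,\qquad \theta=\lambda-r=\frac s\lambda .$$

Then $s\le r<\lambda<r+1$ and $0<\theta<1$.

**Lemma 2.** *Let $s\ge2$, and let $p$ and $p'=p+(k,l)$ be $g$-positions with $k>0$. Then either $d(p')-d(p)\ge t$, or*

$$d(p)-d(p')\ge\max\{s+1,k\}.$$

*Moreover, $d(p)-d(p')=s+1$ only if $(k,l)=(1,-1)$.*

**Proof.** We have $d(p)-d(p')=sk-l$, and $(k,l)$ is not a move. So $l\ne0$. If $l<0$, then $sk-l\ge sk+1$, and the assertions follow. If $l>0$, then either $l-sk\ge t$ or $k\ge sl+t$. In the latter case $sk-l>(s-1/s)k>k\ge s+1$. ∎

**Lemma 3.** *Let $(s,t,g)$ be admissible. After finitely many are discarded, the upper $g$-positions have the following properties.*

(a) *Any two heights differ by at least $t$.*

(b) *A position in column $x$ has height greater than $D(x-m)$.*

(c) *If $p$ is to the left of $p'$ and $d(p)=d(p')+t$, then $t=s+1$ and $p'=p+(1,-1)$.*

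**Proof.** If $g<t$, Theorem 1 shows that beyond column $g$ the heights are $g+t,g+2t,\dots$ from left to right, and the assertions are immediate. So let $s\ge2$ and $t\le s+1$. Then (a) and (c) follow from Lemma 2.

For (b), let $p=(x,y)$ be upper with $x>2m$. The $g$-position $(0,g)$ is not a follower of $p$, although $y-g>x/2$ and hence $x<s(y-g)+t$. Therefore $y-g\ge sx+t$, so $d(p)>D(0)$.

Let $v$ be the first column with $D(v)\ge d(p)$. Then $1\le v\le x$, and the $g$-position $q$ in column $v$ satisfies

$$d(p)\le d(q)=D(v)\le D(v-1)+m<d(p)+m.$$

If $v<x$, Lemma 2 gives $x-v\le d(q)-d(p)<m$. So in every case $v>x-m$, and $D(x-m)<d(p)$. ∎

**Theorem 3.** *Let $(s,t,g)$ be admissible.*

(i) *$B^g_n=\lambda A^g_n+O(1)$.*

(ii) *There is an integer $c_g$ such that $B^g_n=sA^g_n+tn+c_g$ for all large $n$. When $t=s+1$, it may first be necessary to reverse the numbering within disjoint runs of the form $(x,y),(x+1,y-1),\dots,(x+j,y-j)$.*

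**Proof.** We use induction on $g$. By (i) for the smaller values, $y-\lambda x$ is bounded above on $F_g$.

I. *A monotone offset.* By Lemma 3, the heights of the upper $g$-positions tend to infinity. List these positions as $p_1,p_2,\dots$ with heights $d_1\le d_2\le\cdots$. By Lemma 3(a), $d_n-tn$ is eventually nondecreasing.

Let $\nu(x)$ be the number of upper columns $\le x$, and let $N(x)$ be the number of $n$ with $d_n\le D(x)$. A $g$-position that is not upper has height at most $0$. So $D(x)=d_{N(x)}$ for large $x$. For such $x$ put

$$\gamma(x)=D(x)-tN(x).$$

Extend $\gamma$ to small $x$ by a constant, so that it is nondecreasing everywhere.

Put $Y(x)=sx+D(x)$, and let $x$ be large. The upper $g$-positions in columns $\le x$ have height $\le D(x)$ and ordinate $\le Y(x)$. By Lemma 3(b), those in columns $\ge x+m$ have height $>D(x)$ and ordinate $>Y(x)$. Hence $N(x)=\nu(x)+O(1)$, and the number of lower columns $\le Y(x)$ is also $\nu(x)+O(1)$. That is,

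$$Y(x)=sx+t\nu(x)+\gamma(x)+O(1),\qquad \nu(Y(x))=Y(x)-\nu(x)+O(1). \tag{3}$$

II. *A recurrence.* Apply the first equation of (3) at $Y(x)$, and use (3) to eliminate $\nu$. We get

$$Y(Y(x))=rY(x)+sx+\gamma(x)+\gamma(Y(x))+O(1).$$

In terms of $e(x)=Y(x)-\lambda x$, this reads

$$e(Y(x))=-\theta e(x)+\gamma(x)+\gamma(Y(x))+O(1).$$

For large $z$, let $z'$ be the largest $x$ with $Y(x)\le z$. Then $z'<z$, and $z'\to\infty$ with $z$. By Lemma 1 and (3), the functions $Y,e,\gamma$ have bounded increments. Therefore

$$e(z)=-\theta e(z')+\gamma(z)+\gamma(z')+O(1). \tag{4}$$

Put $E=e-\gamma$ and $z''=(z')'$. Two applications of (4) give

$$E(z)=\theta^2E(z'')+(1-\theta)\bigl(\gamma(z')-\theta\gamma(z'')\bigr)+O(1).$$

Since $\gamma$ is nondecreasing, $\gamma(z')-\theta\gamma(z'')\ge(1-\theta)\gamma(0)$. So $E(z)\ge\theta^2E(z'')-C$ for large $z$, with a constant $C$. As $\theta^2<1$, induction on $z$ shows that $E$ is bounded below.

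III. *The offset is bounded.* Suppose that $\gamma(x)\to\infty$. Then $e(x)\to\infty$ by II. At the position $(x,\,sx+D(x-1)+t)$, the quantity $y-\lambda x$ equals $e(x-1)+s+t-\lambda$. So this position is outside $F_g$ for all large $x$.

Lemma 1 now gives $D(x)\le D(x-1)+t$ for large $x$. Whenever $D$ increases, $N$ increases by at least $1$. Hence $\gamma(x)\le\gamma(x-1)$ for large $x$, a contradiction.

Thus $\gamma$ is eventually equal to some integer $c$. Since $d_n-tn$ is eventually nondecreasing and $N(x)\to\infty$,

$$d_n=tn+c\quad\text{for all large }n. \tag{5}$$

Now (4) gives $|e(z)|\le\theta|e(z')|+O(1)$, so $e$ is bounded. By Lemmas 1 and 3(b), an upper $g$-position in column $x$ has ordinate $Y(x)+O(1)$. This proves (i).

IV. *The order of the positions.* Let $n$ be large. By (5) and Lemma 3(c), $p_{n+1}$ is to the right of $p_n$, unless $t=s+1$ and $p_n=p_{n+1}+(1,-1)$.

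Cut the tail of the sequence $(p_n)$ into maximal *blocks* in which each term is to the left of its predecessor. Each block fills an interval of columns, and these intervals are disjoint. The first term of a block is to the right of the last term of the previous block. So the blocks themselves occur in left-to-right order. Together with (5), this proves (ii). ∎

The next lemma says that at a lower column, all the relevant history of the layer is contained in one number. With $c$ as in (5), put

$$Z(x)=sx+t\nu(x)+c.$$

Thus $Z(x)-Z(x-1)$ is $s+t$ if $x$ is upper, and $s$ otherwise.

**Lemma 4.** *Let $(s,t,g)$ be admissible. Then $Z(x)=\lambda x+O(1)$, and the gaps between lower columns are bounded. There is a constant $c'$ such that the following hold for all large consecutive lower columns $x<x'$.*

(a) *The lower columns $\le Z(x)$ are the numbers $\pi(v)$ with $v$ upper and $v<x$.*

(b) *$Z(Z(x))=rZ(x)+sx+c'$.*

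(c) *For $x<v<x'$, $\pi(v)$ is the least $y\ge Z(x)+s(v-x)+t$ such that $(v,y)\notin F_g$ and no $(w,\pi(w))$ with $x<w<v$ is a follower of $(v,y)$.*

**Proof.** By (3) and the boundedness of $\gamma$ and $e$, we have $Z(x)=\lambda x+O(1)$. As $\lambda>s$, the upper columns have bounded gaps. By Theorem 3(i), so do their images under $\pi$, which are the lower columns.

A large lower column $x$ lies between two blocks. So the upper $g$-positions to its left are exactly $p_1,\dots,p_{\nu(x)}$. Hence $Y(x)=Z(x)$, and every upper $g$-position to the right of $x$ has height at least $D(x)+t$. This gives (a).

Let $\epsilon\in\{0,1\}$ be the number of fixed points of $\pi$. By (a), $\nu(Z(x))=Z(x)+1-\epsilon-\nu(x)$. Substituting in the definition of $Z$ gives (b), with $c'=2c+t(1-\epsilon)$.

In (c), the inequality for $y$ says that $d(v,y)\ge D(x)+t$. So $y=\pi(v)$ meets all the conditions. If a smaller $y$ met them, then $(v,y)$ would have no follower in $\mathcal P_g$: none in columns $\le x$ by (2), none between $x$ and $v$ by assumption, and none in column $v$. By (1) it would be a second $g$-position in column $v$, which is impossible. ∎

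## 5. Automata over the Numeration System

The numeration system $\mathcal U$ of [Fra98] has the bases

$$u_0=1,\qquad u_1=r+1,\qquad u_n=ru_{n-1}+su_{n-2}\quad(n\ge2).$$

Each $x\ge0$ has a unique representation $\sum\varepsilon_iu_i$ with $0\le\varepsilon_i\le r$, in which $\varepsilon_{i+1}=r$ implies $\varepsilon_i<s$. The greedy algorithm finds it [Fra85]. We write $R(x)$ for the word of digits, most significant first, with $R(0)$ empty.

Appending a $0$ to $R(x)$ gives the representation of a number $L(x)$. Deleting the last digit gives that of a number $\rho(x)$, where $\rho(0)=0$. Since $u_{i+1}-\lambda u_i=(-\theta)^i(u_1-\lambda)$, we have

$$L(x)=\lambda x+O(1),\qquad \rho(x)=x/\lambda+O(1),\qquad L(L(x))=rL(x)+sx. \tag{6}$$

A set of tuples of nonnegative integers is *recognizable* if a finite automaton accepts exactly their representations, padded with leading zeros to equal length and read in parallel. The graphs of $L$ and $\rho$ are recognizable. A function with finite range is *automatic* if each of its fibers is recognizable. We use the following known result.

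**Fact** ([Fro92], [BrHa97]). *Suppose that the increasing bases $1=u_0<u_1<\cdots$ of a greedy numeration system satisfy a linear recurrence whose characteristic polynomial is the minimal polynomial of a Pisot number. Then the set of all nonnegative integers and the graph of addition are recognizable. Consequently, every relation defined by a first-order formula from addition and recognizable relations is recognizable. Its automaton can be constructed, and the truth of such a sentence can be decided.*

This applies to $\mathcal U$, because the roots of $X^2-rX-s$ are the irrational number $\lambda>1$ and $-\theta\in(-1,0)$.

**Lemma 5.** *Let $f$ be a function on the nonnegative integers with finite range. Suppose that there are an automatic function $\phi$ and a constant $K$ such that, for all large $z$, the value $f(z)$ is a fixed function of $\phi(z)$ and the values $f(\rho(z)+i)$, $|i|\le K$. Then $f$ is automatic.*

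**Proof.** By (6), $|\rho(z+j)-\rho(z)|\le|j|/\lambda+C$ for a constant $C$. Choose an integer $J\ge J/\lambda+C+K$. Put

$$W(z)=\bigl(f(z+j)\bigr)_{|j|\le J},\qquad \psi(z)=\bigl(\phi(z+j),\ \rho(z+j)-\rho(z)\bigr)_{|j|\le J},$$

using a blank symbol at negative arguments. By the Fact, $\psi$ is automatic.

For all $z$ beyond some $z_0$, the choice of $J$ makes $W(z)$ a fixed function of $\psi(z)$ and $W(\rho(z))$. Adjoin $\min\{z,z_0+1\}$ to $\psi(z)$. Then this holds for every $z\ge1$.

Take a deterministic automaton computing $\psi$, and let $q(z)$ be its state after reading $R(z)$. The pair $(q(z),W(z))$ is determined by $(q(\rho(z)),W(\rho(z)))$ and the last digit of $R(z)$. These finitely many pairs are therefore the states of an automaton computing $W$, and hence $f$. ∎

## 6. Reading a Layer from its Digits

We can now prove our main result.

**Theorem 4.** *Suppose that $s\ge2$, $t\le s+1$ and $g\ge0$; or that $s,t$ are arbitrary and $0\le g<t$. Then $\mathcal P_g$ is recognizable over $\mathcal U$. An automaton for it can be computed from $s,t,g$.*

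**Proof.** By induction on $g$, we may assume that $F_g$ is recognizable. Put

$$f(x)=Z(x)-L(x).$$

By Lemma 4 and (6), $f$ has finite range. We show that it satisfies the hypothesis of Lemma 5. For a large lower column $x$, Lemma 4(b) and (6) give

$$f(Z(x))=rf(x)+c'-\bigl[L(Z(x))-L(L(x))\bigr]. \tag{7}$$

Let $z$ be large and put $a=\rho(z)$. Let $x<x'$ be the consecutive lower columns with $Z(x)\le z<Z(x')$. By Lemma 4 and (6), there is a constant $K$ with $|x-a|<K$ and $|x'-a|<K$.

By Theorem 3(i), Lemma 4 and (6), there is also a constant $K'$ with the following property. Whenever $|v-a|\le K$, the numbers $L(v)$ and $Z(v)$ are within $K'$ of $z$, and so is $\pi(v)$ if $v$ is upper.

Let $\phi(z)$ record, for $|i|\le K$ and $|j|\le K'$,

- the numbers $L(a+i)-z$;
- the numbers $L(z+j)-L(z)$;
- which of the positions $(a+i,z+j)$ belong to $F_g$.

For small $z$ give $\phi$ an arbitrary constant value. Then $\phi$ has finite range, and it is automatic by the Fact. From $\phi(z)$ and the values $f(a+i)$, $|i|\le K$, we compute $f(z)$ in four steps.

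1. We obtain $Z(a+i)-z=f(a+i)+L(a+i)-z$. The successive differences of these numbers show which of the columns $a-K+1,\dots,a+K$ are lower. Hence we obtain $x-a$ and $x'-a$.

2. The rule in Lemma 4(c) uses only differences of coordinates and the part of $F_g$ recorded in $\phi(z)$. Applying it for $v=x+1,\dots,x'-1$, we obtain each $\pi(v)-z$.

3. By Lemma 4(a), applied at $x$ and at $x'$, these $\pi(v)$ are exactly the lower columns in $(Z(x),Z(x')]$. The other columns in this interval are upper. So we know every increment of $Z$ between $Z(x)$ and $z$, and we obtain $Z(z)-Z(Z(x))$.

4. Both $L(x)$ and $Z(x)$ are at known distances from $z$, at most $K'$. So $\phi(z)$ supplies $L(Z(x))-L(L(x))$ and $L(z)-L(Z(x))$. Now (7) gives $f(Z(x))$, and finally
$$f(z)=f(Z(x))+\bigl[Z(z)-Z(Z(x))\bigr]-\bigl[L(z)-L(Z(x))\bigr].$$

By Lemma 5, $f$ is automatic. Hence $Z=L+f$ is first-order definable from addition and recognizable relations, and so are the sets of upper and lower columns.

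For a large upper column $v$, we find $\pi(v)$ by starting at the preceding lower column and applying Lemma 4(c) a bounded number of times. This is again a first-order definition. So the upper $g$-positions in large columns form a recognizable set. Adding their mirror images and finitely many further positions gives $\mathcal P_g$.

To compute an automaton, suppose that one for $F_g$ has been found. For any candidate automaton, the statement that its set satisfies (1) is a first-order sentence, and so it can be decided. Test the candidates one by one. We have shown that some candidate passes, and only $\mathcal P_g$ satisfies (1). ∎

## 7. Strategies for Sums

**Theorem 5.** *Fix an admissible triple $(s,t,g)$. Given a position $(x,y)$, the following tasks take $O(\log(x+y+2))$ arithmetic operations, and hence time polynomial in the input length:*

(a) *computing $\min\{G(x,y),\,g+1\}$;*

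(b) *finding a move to an $h$-position, for any $h\le g$ with $h<G(x,y)$.*

*Given $n$, the position $(A^g_n,B^g_n)$ can be computed in $O(\log(n+2))$ operations.*

**Proof.** The bases of $\mathcal U$ grow exponentially, so conversion to and from $\mathcal U$ takes a logarithmic number of operations. For (a), run the automata for $\mathcal P_0,\dots,\mathcal P_g$.

For (b), the relation "$q\in\mathcal P_h$ and $q$ is a follower of $p$" is recognizable. The representation of $q$ is no longer than that of $p$. Read the digits of $p$, recording after each digit the states reachable under some choice of digits for $q$. Then trace an accepting path backwards. This finds $q$ in a linear number of steps.

Finally, $t\nu(x)=Z(x)-sx-c$. So the graph of $\nu$ is recognizable, and hence so is the set of triples $(n,A^g_n,B^g_n)$. These numbers are $O(n+1)$, and the same search applies. ∎

In particular, let $s\ge2$ and $t\le s+1$. Then the sum of our game with any fixed finite impartial game $H$ has a polynomial strategy. Take $g$ to be the largest value occurring in $H$, and compare the values of the two components by (a). If they differ, lower the larger to the smaller, either by (b) or by a move in $H$.

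## 8. Epilogue

The closest earlier work concerns Wythoff's game. Its rows of values are additively periodic [DFP99], [Lan02]. Blass and Fraenkel [BlFr90] constructed the layers greedily, one after another, and gave a recursive algorithm for the $1$-positions. Nivasch [Niv09] proved that each layer stays within bounded distance of the $0$-positions. He also computed the $n$-th $g$-position in $O(\log n)$ operations, assuming that a certain finite-state procedure forgets its initial state.

The greedy construction comes from [BlFr90] and [Niv09]. So does the idea of computing a stretch of a layer from a shorter stretch nearer the origin. What we add is the monotone offset of §4 and the restart at lower columns in Lemma 4, which remove the need for a convergence hypothesis.

First-order logic over numeration systems was applied to heap games in [DPR17], [MRRW25] and [ReRi26]. Guessing an automaton and then verifying it is a standard method; see [Lia26] for a recent use in games. The later work on the $(s,t)$ family that we know of, such as [LiLi14], treats the $P$-positions of variants. We know of no earlier algorithm for the higher layers when $s>1$ that is polynomial in the input length.

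One would like Theorem 4 for all $s,t,g$, and we have not proved this. The cases left open are those with $g\ge t$ and either $s=1$ or $t\ge s+2$. They include the higher layers of Wythoff's game. For $s=1$ the proof of Lemma 2 breaks down, and in Wythoff's game a skipped height is always filled later [BlFr90]. For $t\ge s+2$, two $g$-positions $(x,y)$ and $(x+1,y-1)$ have heights less than $t$ apart, so nothing in our argument prevents the offset from decreasing.

Our time bounds are for fixed $g$. It remains open whether $G(x,y)$ can be computed in time polynomial in $\log(x+y)$ and the value $G(x,y)$, or even in $\log(x+y)$ alone. It would also be of interest to determine the growth of the constants $c_g$.
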